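# The three-point function of planar quadrangulations from geodesic triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bouttier–Guitter formula for planar quadrangulations with three marked vertices at given mutual distances. No coding by labeled trees or labeled maps is used. Let $P_n$ be the orthogonal polynomials whose moments count quadrangulations with a boundary. Cutting along geodesics shows that $\langle P_aP_bP_c\rangle$ counts geodesic triangles, and that the cumulative three-point function is the normalized square of this quantity. The product formula then follows from one linear recurrence. The expression in terms of orthogonal polynomials also holds for bipartite maps with arbitrary face weights.

## 1. Introduction

### 1.1. The problem

Planar maps are one of the few models of random geometry that can be solved exactly. Their global enumeration goes back to Tutte [1] and to matrix integrals [2]. Exact results on graph distances came much later, through codings by labeled trees. The two-point function was computed in [3]. Bouttier and Guitter [4] then found a product formula for the three-point function of quadrangulations, which records the three distances between three marked vertices.

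Their proof starts from Miermont's bijection [5]. A choice of delays, followed by a classification of labeled maps with two or three faces, reduces the problem to three families of series $R_i$, $X_{s,t}$ and $Y_{s,t,u}$. Each family obeys a nonlinear recursion, and for $Y_{s,t,u}$ the solution is only checked by substitution. The same route was later extended to other families of maps [6,7]. Bouttier, Guitter and Miermont [8] described the objects behind $X$ and $Y$ as pieces cut out by leftmost geodesics, but rely on [4] for their explicit enumeration.

The proof given here needs neither the bijection, nor the two-point function, nor any of these three recursions. It builds the sphere from two geodesic triangles, and counts the triangles by linear algebra. Aligned vertices require no separate treatment.

Several ingredients are borrowed. Geodesic bigons and their splitting at pinch points come from [9]. Extremal geodesics, strict sides and universal covers are tools of the slice decomposition [8,10]. The link between boundary generating functions and the two-point function, through a continued fraction, is the main result of [10]. Our triangular change of basis resembles the one used for tight boundaries in [11]. At $g=0$, our polygon formula reduces to the interpretation of products of Chebyshev polynomials in [12], and it has a continuum analogue in Jackiw–Teitelboim gravity [13]. What appears to be new is the polygon formula (3.3) for maps and its consequence (2.5).

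Section 1.2 recalls the enumeration of quadrangulations with a boundary, which is rederived in Appendix A. Section 2 states the result. Section 3 contains the geometric part of the proof and Section 4 the computation. Section 5 comments on other face degrees.

### 1.2. Quadrangulations with a boundary

A *disk* is a planar map with a marked corner, in which every face has degree four except possibly the *outer face*, which contains that corner. Each inner face has weight $g$. The boundary need not be simple, and the map with one vertex and no edge is the disk of perimeter zero. Let $W_n$ be the generating function of disks of perimeter $n$. Define a linear form on polynomials in $z$ by

$$\langle z^n\rangle=W_n .\tag{1.1}$$

Let $x=g+O(g^2)$ and $R=1+O(g)$ be the power series determined by

$$g=\frac{x+1+1/x}{(x+4+1/x)^2},\qquad R=\frac{x+4+1/x}{x+1+1/x}.\tag{1.2}$$

They satisfy $R=1+3gR^2$. With $\mathrm{Cat}_k$ the Catalan numbers, the classical solution [1,2] reads

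$$W_{2k}=(1-2gR)R^{k+1}\mathrm{Cat}_k-gR^{k+2}\mathrm{Cat}_{k+1},\qquad W_{2k+1}=0 .\tag{1.3}$$

This is our only enumerative input.

## 2. The three-point function

Let $G(d_{12},d_{23},d_{31};g)$ count planar quadrangulations, with weight $g$ per face, having three distinct marked vertices $v_1,v_2,v_3$ at mutual distances $d_{12},d_{23},d_{31}$. By bipartiteness and the triangle inequalities,

$$d_{12}=s+t,\qquad d_{23}=t+u,\qquad d_{31}=u+s\tag{2.1}$$

for nonnegative integers $s,t,u$, at most one of which vanishes. We call these the *parameters* of the triply-pointed quadrangulation.

For $s,t,u\ge0$, define $F(s,t,u)$ as $1$ plus the generating function of triply-pointed quadrangulations with parameters $s'\le s$, $t'\le t$, $u'\le u$. Set $F=0$ when an argument equals $-1$. Writing $\Delta_sf(s)=f(s)-f(s-1)$, we have by definition, for all allowed distances,

$$G(d_{12},d_{23},d_{31};g)=\Delta_s\Delta_t\Delta_uF(s,t,u).\tag{2.2}$$

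Throughout the paper we put

$$a=s+t,\qquad b=t+u,\qquad c=u+s,\qquad [n]=\frac{1-x^n}{1-x}.\tag{2.3}$$

The main theorem of [4] is that, *for all $s,t,u\ge0$,*

$$F(s,t,u)=\frac{[3]\,\big([s+1][t+1][u+1][s+t+u+3]\big)^2}{[a+1][a+3]\,[b+1][b+3]\,[c+1][c+3]}.\tag{2.4}$$

We shall deduce it from the following identity. *If $P_n$ are the monic orthogonal polynomials for the form (1.1), then*

$$F(s,t,u)=\frac{\langle P_aP_bP_c\rangle^2}{\langle P_a^2\rangle\,\langle P_b^2\rangle\,\langle P_c^2\rangle}.\tag{2.5}$$

The numerator counts two triangles. Each factor of the denominator accounts for the gluing of one pair of sides.

## 3. Triply-pointed quadrangulations and geodesic polygons

### 3.1. Cutting along geodesics

A *polygon* is a disk whose boundary, read from the marked corner, is divided into consecutive paths called *sides*. Sides may touch each other and may have length zero. A side is *geodesic* if it is a shortest path between its ends, and *strict* if it is the only one.

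A *bigon of length $n$* has two geodesic sides of length $n$. Let $Z_n$ be the generating function of these bigons. The only one without inner faces is a path, so $Z_n=1+O(g)$.

Let $\gamma$ be a simple path between two corners $p,q$ of the outer face of a disk. An arc drawn in the outer face closes $\gamma$ into a Jordan curve. Hence $\gamma$ cuts the disk into a left piece and a right piece, even if it runs along the boundary or has length zero. Each piece is a disk with a copy of $\gamma$ as a side. The inverse operation glues two disks along simple sides of equal length. We need four elementary facts.

**(A)** *The path $\gamma$ is a geodesic if and only if both copies are geodesic sides. In that case, cutting does not change distances within either piece.*

The "only if" part is clear. If both copies are geodesic, any excursion of a path into the other piece can be replaced by a portion of $\gamma$ that is no longer. This proves the rest.

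**(B)** *Any two geodesics from $p$ to $q$ have a left envelope and a right envelope, which are geodesics.*

Indeed, the two geodesics reach their common vertices at the same times. Between consecutive common vertices, they coincide or one lies to the left of the other. Always choosing the left portion, or always the right one, gives the envelopes. The right piece of the right envelope is the intersection of the two right pieces, and symmetrically on the left.

**(C)** *Cutting along the leftmost geodesic is a bijection from disks with two boundary corners at distance $m$ to pairs made of a left piece with a strict side of length $m$ and a right piece with a geodesic side of length $m$.*

The leftmost geodesic exists by (B). By (A), a geodesic is the leftmost one exactly when it is strict in its left piece. The mirror statement holds as well.

In particular, cut a polygon along the geodesic that joins the ends of a geodesic side and lies farthest from that side. This removes an arbitrary bigon and leaves a polygon in which the side is strict. So, in a family of polygons defined by side lengths and distances between corners, *requiring one geodesic side of length $m$ to be strict divides the generating function by $Z_m$.*

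We shall also *slit* a map along a simple path $\gamma$ from $p$ to $q$, which doubles the edges and inner vertices of $\gamma$. If the slit starts from a corner of the outer face, it opens into that face and $p$ is doubled too. The inverse operation zips together two sides that meet only at their common end or ends.

**(D)** *The path $\gamma$ is a geodesic if and only if both copies are geodesics in the slit map. In that case, slitting preserves distances from $q$ and from $p$, the latter being measured from the nearer copy if $p$ is doubled.*

Slitting cannot shorten distances. If $\gamma$ is a geodesic, a shortest path from either end of $\gamma$ may be chosen to follow $\gamma$ until it leaves it for good. Such a path lifts to the slit map, so these distances are preserved. Conversely, if both copies are geodesics, the distance from $q$ in the slit map takes equal values on the vertices to be identified. It therefore defines a function on the zipped map that varies by at most one along each edge, and this shows that $\gamma$ is a geodesic.

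### 3.2. Polygons with geodesic sides

A *cap* is a polygon with two sides: an arbitrary one of length $n$ and a strict one of length $m$. Let $K_{n,m}$ be the generating function of caps. Clearly $K_{n,m}=0$ for $m>n$. Moreover $K_{n,n}=1$, since strictness then forces the two sides to coincide. The relations

$$z^n=\sum_{m=0}^nK_{n,m}P_m(z)\tag{3.1}$$

thus define monic polynomials $P_n$ of degree $n$.

Let $N(m_1,\dots,m_k)$ count polygons with $k$ geodesic sides of lengths $m_1,\dots,m_k$. Take an arbitrary polygon with side lengths $n_1,\dots,n_k$. For each side in turn, use (C) to cut off a cap along the nearest geodesic joining its ends. By (A), the sides already treated remain geodesic. Hence

$$\langle z^{n_1}\cdots z^{n_k}\rangle=\sum_{m_1,\dots,m_k}K_{n_1,m_1}\cdots K_{n_k,m_k}\,N(m_1,\dots,m_k).\tag{3.2}$$

This system is unitriangular, and by (3.1) it is also solved by $\langle P_{m_1}\cdots P_{m_k}\rangle$. We conclude that *polygons with geodesic sides are counted by*

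$$N(m_1,\dots,m_k)=\langle P_{m_1}\cdots P_{m_k}\rangle.\tag{3.3}$$

Two geodesics with the same ends have the same length, so the case $k=2$ gives

$$\langle P_mP_n\rangle=\delta_{m,n}Z_n.\tag{3.4}$$

The $P_n$ are therefore the monic orthogonal polynomials. The case $k=3$ shows that $T=\langle P_aP_bP_c\rangle$ counts geodesic triangles with side lengths $a,b,c$, in either cyclic order.

### 3.3. Application to triply-pointed quadrangulations

We now glue two triangles, one pair of sides at a time, to prove $F=T^2/(Z_aZ_bZ_c)$.

**First gluing.** A *kite* is a polygon with corners $1,2,3,2'$ in clockwise order, with geodesic sides of successive lengths $a,b,b,a$, and with $d(1,3)=c$. Cutting along the leftmost geodesic from $1$ to $3$ gives two geodesic triangles, one of which has a strict side of length $c$. By (C), kites are counted by $T^2/Z_c$. By (C) again, *kites whose side $12$ is strict are counted by $T^2/(Z_aZ_c)$.*

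**Second gluing.** A *pointed bigon* is a bigon of length $b$, drawn with its corner $2$ at the bottom and its corner $3$ at the top, with a marked vertex $v$ such that

$$d(v,2)=a-k,\qquad d(v,3)=c-k\qquad\text{for some }k\ge0 .\tag{3.5}$$

The vertex $v$ may lie on the boundary.

Slit a pointed bigon along a geodesic $\gamma$ from the corner $2$ to $v$, and call the left and right copies of that corner $2$ and $2'$. At the tip of the slit, attach a path of length $k$ with free end $1$. By (D), the result is a kite. Its sides $12$ and $12'$ coincide from $1$ to $v$ and are disjoint afterwards. Conversely, in any kite of this form the common part is a dangling path. Removing it and zipping the rest of the two sides gives back a pointed bigon with a geodesic $\gamma$, again by (D).

Every kite with strict side $12$ is of this form. Indeed, the sides $12$ and $12'$ reach any common vertex at the same time, and strictness forces them to agree up to that vertex.

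Finally, the side $12$ is strict exactly when no edge leading closer to $v$ leaves $\gamma$ on its left. One and only one $\gamma$ has this property: it starts from the corner $2$ and always takes the leftmost edge leading closer to $v$. Hence *pointed bigons are counted by $T^2/(Z_aZ_c)$.*

**Third gluing.** In a bigon with a marked vertex $v$, say that a geodesic between the two corners *passes left of $v$* if $v$ belongs to its right piece. This allows $v$ to lie on the geodesic. The left side of the bigon has this property, and right envelopes preserve it. Call the bigon *reduced* if its left side is the only geodesic passing left of $v$.

Cutting a pointed bigon along the rightmost geodesic passing left of $v$ is a bijection onto pairs made of an arbitrary bigon and a reduced pointed bigon. So *reduced pointed bigons are counted by $T^2/(Z_aZ_bZ_c)$.* We must show that they are also counted by $F$.

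The common vertices of the two sides split a bigon into a chain of single edges and *proper* bigons, whose sides are distinct and meet only at their ends. In a reduced bigon, every proper component contains $v$, and $v$ is not on its right side. Otherwise, following the right side of that component and the left side elsewhere would give a second geodesic passing left of $v$. There is thus at most one proper component.

If there is none, the bigon is a path. Then (3.5) forces $k=s$ and fixes $v$. This accounts for the term $1$ in $F$.

Otherwise, the bigon consists of a reduced proper bigon, with ends $v_2,v_3$, and of two paths of lengths $j,l\ge0$ joining these ends to $2$ and $3$. Remove the two paths and zip the proper bigon. We obtain a quadrangulation $M$ with three distinct vertices $v_1=v,\ v_2,\ v_3$. By (D), the seam is a geodesic from $v_2$ to $v_3$, and the parameters of $M$ are

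$$(s',t',u')=(s-k,\;t-j,\;u-l).\tag{3.6}$$

Conversely, take a triply-pointed quadrangulation $M$ counted by $F-1$. Its parameters determine $k,j,l$ through (3.6). Slitting $M$ along a geodesic $\gamma$ from $v_2$ to $v_3$ gives a proper bigon $M_\gamma$ with marked vertex $v_1$. If $v_1$ lies on $\gamma$, we mark its copy on the left side of $M_\gamma$. It remains to prove that *$M_\gamma$ is reduced for exactly one $\gamma$.*

Consider the universal cover of the sphere punctured at $v_2$ and $v_3$, with these two vertices put back. For every $\gamma$, it is a bi-infinite row of copies of $M_\gamma$, separated by the lifts of $\gamma$. Its geodesics from $v_2$ to $v_3$ are exactly the lifts of those of $M$. Any two of them lie in a finite row of copies, which is a bigon, so (B) applies.

Fix a lift $\tilde v$ of $v_1$. For each of the finitely many $\gamma$, let $\gamma^-$ be the last lift passing left of $\tilde v$, and let $\gamma^+$ be the next lift. The region between them, marked at $\tilde v$, is $M_\gamma$.

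The right envelope of all the $\gamma^-$ is the rightmost geodesic passing left of $\tilde v$. It therefore equals $\delta^-$ for some geodesic $\delta$ of $M$, and $M_\delta$ is reduced.

Now let $\gamma\ne\delta$. The left envelope of $\delta^-$ and $\gamma^+$ lies between $\gamma^-$ and $\gamma^+$, and it passes left of $\tilde v$. It differs from $\gamma^-$, because $\gamma^+$ shares no edge with $\gamma^-$ and $\delta^-\neq\gamma^-$. So $M_\gamma$ is not reduced.

This proves $F=T^2/(Z_aZ_bZ_c)$, which is (2.5).

## 4. Enumeration of triply-pointed quadrangulations

We now evaluate (2.5), working with Laurent series in $\sqrt g$. Write $\sqrt x=e^{i\phi}$ and

$$\{n\}=\frac{\sin n\phi}{\sin\phi}=x^{(1-n)/2}[n].$$

The trigonometric notation is only shorthand for rational functions of $\sqrt x$.

### 4.1. Generating functions for bigons

Put $z=\sqrt R\,y$. Let $\mathbb E$ be the semicircle average, given by $\mathbb E[y^{2k}]=\mathrm{Cat}_k$ and $\mathbb E[y^{2k+1}]=0$. By (1.2), we have $1/(gR)=2+4\cos^2\phi$ and $gR^2=1/\{3\}$. Formula (1.3) thus says that, for any polynomial $f$ in $y$,

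$$\langle f\rangle=R\,\mathbb E\big[(1-2gR-gRy^2)f\big]=\frac1{\{3\}}\,\mathbb E\big[(4\cos^2\phi-y^2)f\big].\tag{4.1}$$

The monic Chebyshev polynomials, defined by $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$, are orthonormal for $\mathbb E$. Following Christoffel's construction [14], set

$$C_n(y)=\frac{\{n+3\}U_n(y)-\{n+1\}U_{n+2}(y)}{4\cos^2\phi-y^2}.\tag{4.2}$$

The numerator vanishes at $y=\pm2\cos\phi$. So $C_n$ is a polynomial of degree $n$, with the parity of $n$ and with leading coefficient $\{n+1\}$. By (4.1),

$$\langle C_nf\rangle=\frac{\{n+3\}}{\{3\}}\,f\big|_{y^n}\qquad\text{whenever }\deg f\le n,\tag{4.3}$$

where $f|_{y^n}$ is the coefficient of $y^n$. In particular $C_n$ is orthogonal to all polynomials of lower degree, and is therefore proportional to $P_n$. Since (2.5) does not depend on normalizations, we may use $C_n$ in place of $P_n$. From (4.3),

$$\langle C_n^2\rangle=\frac{\{n+1\}\{n+3\}}{\{3\}},\qquad \langle yC_nC_{n+1}\rangle=\frac{\{n+1\}\{n+4\}}{\{3\}}.\tag{4.4}$$

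By orthogonality and parity, $yC_n$ is a combination of $C_{n+1}$ and $C_{n-1}$. Its coefficients follow from (4.4): for $n\geq1$,

$$yC_n=(LC)_n,\qquad\text{where}\quad (Lf)_n=\frac{\{n+1\}f_{n+1}+\{n+3\}f_{n-1}}{\{n+2\}}.\tag{4.5}$$

### 4.2. Generating functions for triangles

We claim that, for all $s,t,u\ge0$,

$$\langle C_aC_bC_c\rangle=\frac{\{s+1\}\{t+1\}\{u+1\}\{s+t+u+3\}}{\{3\}}.\tag{4.6}$$

This is a special case of Rogers's linearization formula for $q$-ultraspherical polynomials [15]. We prove it directly, by the standard method of a difference equation in the indices.

If $s=0$ or $t=0$, one of $a,b,c$ is the sum of the other two, and (4.6) follows from (4.3).

Let $L_a$ and $L_b$ denote $L$ acting on the indices $a$ and $b$. By (4.5), the left-hand side $I(a,b,c)$ of (4.6) satisfies

$$L_aI=\langle yC_aC_bC_c\rangle=L_bI .\tag{4.7}$$

For $s,t\ge1$, equation (4.7) at the point $(a-1,b,c)$ expresses the value of $I$ at parameters $(s,t,u)$ through its values at

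$$(s-1,t-1,u+1),\qquad(s-1,t,u+1),\qquad(s,t-1,u).$$

By induction on $s+t$, it suffices to show that the right-hand side of (4.6) satisfies the same equation.

Put $\kappa_n=\cos((n+2)\phi)$. The product-to-sum formulas give Heron's identity from spherical trigonometry:

$$\begin{aligned}4\sin^4\!\phi\;\{s+1\}\{t+1\}\{u+1\}\{s+t+u+3\}&=\big(\cos((b-c)\phi)-\kappa_a\big)\big(\kappa_a-\cos((b+c+4)\phi)\big)\\&=1-\kappa_a^2-\kappa_b^2-\kappa_c^2+2\kappa_a\kappa_b\kappa_c .\end{aligned}$$

Call the last expression $H$. With $\theta=(n+2)\phi$, the operator $L$ reads

$$(Lf)_n=\frac{\sin(\theta-\phi)\,f_{n+1}+\sin(\theta+\phi)\,f_{n-1}}{\sin\theta}.$$

Applying it to $1$, $\cos\theta$ and $\sin^2\theta$ gives

$$L1=2\cos\phi,\qquad L\kappa=2\kappa,\qquad L(1-\kappa^2)=2\cos\phi\,(\cos^2\phi-\kappa^2).$$

Consequently

$$L_aH=2\cos\phi\,\big(\cos^2\phi-\kappa_a^2-\kappa_b^2-\kappa_c^2\big)+4\kappa_a\kappa_b\kappa_c .$$

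This is symmetric in $a,b,c$, as is $H$. Hence $L_aH=L_bH$, and (4.6) is proved.

Substituting (4.4) and (4.6) into (2.5), we obtain

$$F(s,t,u)=\frac{\{3\}\,\big(\{s+1\}\{t+1\}\{u+1\}\{s+t+u+3\}\big)^2}{\{a+1\}\{a+3\}\,\{b+1\}\{b+3\}\,\{c+1\}\{c+3\}}.$$

On replacing $\{n\}$ by $x^{(1-n)/2}[n]$, the numerator and the denominator acquire the same factor $x^{-2(s+t+u)-3}$. This is (2.4), and together with (2.2) it completes the proof of the three-point formula.

## 5. Discussion

The proof explains the shape of (2.4). The square in the numerator comes from two geodesic triangles, and the three pairs of factors in the denominator come from three bigons. The expression factorizes because the boundary measure of quadrangulations is a Rogers weight.

Section 3 uses the degrees of the faces only through bipartiteness. Identities (3.3) and (2.5) therefore hold, with the same proof, for bipartite maps with an arbitrary weight $g_{2k}$ per face of degree $2k$, provided $W_n$ counts disks with these weights. The three-point function of such maps, a question raised at the end of [4], is thus determined by the series $W_n$ alone. We do not claim a product formula in that generality.

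## Appendix A. Derivation of formula (1.3) for $W_n$

Delete the boundary edge that follows the marked corner of a disk. Either the disk splits in two, or an inner face merges with the outer face. This gives Tutte's equation

$$W_0=1,\qquad W_{n+1}=\sum_{i+j=n-1}W_iW_j+gW_{n+3}\quad(n\ge0).\tag{A.1}$$

It determines the $W_n$, by induction on the order in $g$ and then on $n$. Consider

$$\omega(z)=\tfrac12\Big(z-gz^3-(1-2gR-gz^2)\sqrt{z^2-4R}\Big),$$

where

$$\sqrt{z^2-4R}=z-2\sum_{k\ge0}\mathrm{Cat}_kR^{k+1}z^{-2k-1}.$$

The nonnegative powers of $z$ cancel in $\omega$. This leaves $\omega=\sum_{n\ge0} w_nz^{-n-1}$, where $w_n$ is the expression proposed in (1.3). In particular $w_0=R-3gR^2=1$.

By construction, $\omega^2-(z-gz^3)\,\omega$ is a polynomial in $z$. The vanishing of its coefficient of $z^{-n-1}$ is equation (A.1) for the $w_n$. Hence $W_n=w_n$.
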